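\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\sx}{\mathsf x}

\begin{document}

\title{Soliton trapping and routing over exponentially long distances in lattices with longitudinal modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soliton propagation in weak, resonantly modulated lattices is studied at the level of the full nonlinear Schr\"odinger equation. For lattice strength $\epsilon$, both the regular and the chaotic motions predicted by the effective particle approach are proved to occur up to distances $\exp(c/\sqrt\epsilon)$. Every hyperbolic particle trajectory is followed within $O(\sqrt\epsilon)$ by a true soliton, and invariant curves of the Poincar\'e map confine true solitons. For small amplitude or wavenumber modulation and under an explicit condition, the launch angle alone selects any nearest-neighbor route through the lattice, with exponentially many steps. The input profile has to include a correction of order $\epsilon$. Without it the same conclusions hold up to distances $c/\epsilon$.
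\end{abstract}
\maketitle

\section{Introduction}

Self-trapped waves in periodic media are common to nonlinear optics and to the physics of Bose-Einstein condensates. In a shallow lattice a soliton moves approximately as a particle, in a potential obtained by averaging the lattice over its intensity profile \cite{KN,SB}. Because the width of a soliton is tied to its power, different solitons experience different potentials in the same structure \cite{KH08}.

Modulation along the propagation direction turns this particle into a driven one. It has been used for beam steering and dynamic localization \cite{reviews} and for matter-wave ratchets \cite{Poletti}. Papagiannis, Kominis and Hizanidis \cite{PKH} considered amplitude and wavenumber modulations in resonance with the transverse soliton oscillations. From Poincar\'e sections of the particle model and direct simulations they found power and momentum dependent trapping, enhanced mobility, switching, and confinement over several lattice periods. How far these motions persist in the wave equation was left undetermined. A proof of chaos for a reduced model does not settle this, as has recently been stressed for driven kinks \cite{Rothos}, and the classical construction of horseshoes for a forced wave equation relies on damping \cite{HM}.

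The rigorous theory of the effective particle \cite{FGJS} follows trajectories for a logarithmic number of oscillations. Holmer and Zworski \cite{HZ} reach distances of order $\epsilon^{-1/2}\ln(1/\epsilon)$ for an impurity of strength $\epsilon$. Abou Salem \cite{AS} reaches $h^{-1}\ln(1/h)$ for driven potentials of transverse scale $1/h$. Longer ranges are known for static potentials \cite{JFGS,BM}. In particular, Bambusi and Maspero \cite{BM} show that in a weak localized three-dimensional potential the particle energy is almost constant up to $\epsilon^{-r}$, for any $r$. They use energy conservation and dispersive estimates, which are not available in a modulated lattice. Nonlinear adiabatic theorems \cite{adiab} treat states that follow a slowly changing trap, and so exclude resonant motion of the center.

In this work we prove that the motions found in Ref.~\cite{PKH} occur in the wave equation for exponentially many modulation periods. Theorem 1 shows that hyperbolic particle trajectories are followed by true solitons. Theorem 2 shows that solitons survive, and that trapped and traveling solitons remain so. Theorem 3 shows that a beam of fixed power and input position can be sent along every nearest-neighbor route by changing its angle. For the six lattice patterns of Ref.~\cite{PKH} its hypothesis holds at every modulation frequency and at all powers, with at most one exception.

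In place of a conserved energy we construct an almost conserved number of radiation quanta. Several ideas are borrowed: exponentially accurate slow manifolds \cite{slow}, the use of an adiabatic invariant to prove their stability \cite{MacKay}, superadiabatic projections \cite{Nenciu}, topological shooting \cite{shoot}, invariant curves at high velocity \cite{Levi}, and the stickiness of invariant tori \cite{PW}. Here they are made to work for a soliton whose center moves chaotically and which is coupled to a radiation continuum.

\section{Model and effective particle approach}

We consider the NonLinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_z+u_{xx}+2|u|^2u+\epsilon\, n(x,t)u=0,\qquad t=\delta z,\quad \delta=\sqrt\epsilon .
\end{equation}
The real function $n$ is assumed to have a bounded holomorphic extension to a strip $|\mathrm{Im}\,x|,|\mathrm{Im}\,t|<r_0$. The lattice is called periodic if $n$ is periodic in both arguments. The main examples are the amplitude (AM) and wavenumber (WM) modulated lattices of Ref.~\cite{PKH},
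\begin{align}
n_{AM}&=[1+\alpha\sin(K_1x+\phi)\sin\omega t]\sin K_0x,\label{AM}\\
n_{WM}&=\sin[K_0x+\alpha\sin(K_1x+\phi)\sin\omega t],\label{WM}
\end{align}
with $k=K_1/K_0\ge0$ rational and $\omega>0$ fixed. The longitudinal wavenumber is $\Omega=\delta\omega$. We write $\|\cdot\|_l$ for the norm of the Sobolev space $H^l$. Equation (\ref{nls}) is globally well posed in $H^1$, preserves $H^2$ regularity, and conserves the power $\|u\|_0^2$ \cite{AS,Caz}.

The unperturbed soliton with power $2\eta$, center $q$ and velocity $v=\delta p$ has the profile
\begin{equation}\label{sol}
\eta\sech[\eta(x-q)]\,e^{i[\theta+v(x-q)/2]} .
\end{equation}
With a dot for $d/dt$, the effective particle equations are
\begin{equation}\label{part}
\dot q=p,\qquad \dot p=2\partial_q\bar n,\qquad
\bar n(q,t)=\frac\eta2\int n(q+y,t)\sech^2(\eta y)\,dy .
\end{equation}
The sign of the force follows from Eq.~(\ref{nls}), as shown below. Ref.~\cite{PKH} uses the opposite sign, which interchanges wells and barriers. The averaging multiplies a harmonic of wavenumber $\mu K_0$ by
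\[
\chi_\mu=\frac{\pi\mu K_0/2\eta}{\sinh(\pi\mu K_0/2\eta)}>0 .
\]
For $\alpha=0$ the particle is a pendulum with energy $H=p^2/2-2\chi_1\sin K_0q$. Its barriers are at $b_j=(2\pi j-\pi/2)/K_0$, its separatrix is $H=2\chi_1$, and its small oscillations have frequency $\omega_0=K_0\sqrt{2\epsilon\chi_1}$ in $z$. The ratio $\nu=\Omega/\omega_0$ is independent of $\epsilon$, so this is the resonant regime of Ref.~\cite{PKH}.

We now derive an exponentially accurate version of Eq.~(\ref{part}). The scaling $u=\eta\tilde u(\eta x,\eta^2z)$ preserves the assumptions on $n$, so we set $\eta=1$ in the derivation. We fix a velocity bound $P$. Constants $C,c>0$ may depend on $P$, $\eta$, $r_0$ and the bound on $n$, but not on $\delta$, which is always sufficiently small. We write $E=e^{-c_0/\delta}$. The constant $c_0$ is decreased finitely many times in the three lemmas, so that $E$ absorbs constants and powers of $\delta$.

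Let $Q=\sech y$ and $\Lambda=(yQ)'$. We regard a complex field as a pair of real fields, with
\[
\langle f,g\rangle=\mathrm{Re}\int f\bar g\,dy,\qquad \sigma(f,g)=\langle f,ig\rangle .
\]
The linearization at $Q$ is $\cA w=i(w_{yy}-w+4Q^2w+2Q^2\bar w)$. It satisfies
\[
\cA(iQ)=\cA Q'=0,\qquad \cA(iyQ)=-2Q',\qquad \cA\Lambda=2iQ .
\]
The form $\sigma$ is nondegenerate on the span $X_0$ of these four functions. Let $X_c$ be the $\sigma$-orthogonal complement of $X_0$. Both spaces are invariant under $\cA$, and the projections on them are bounded in every $H^l$. We use Weinstein's inequality \cite{W},
\begin{equation}\label{wein}
\|w\|_*^2:=\sigma(w,\cA w)\ge c\|w\|_1^2\qquad(w\in X_c\cap H^1).
\end{equation}

By the Lax--Milgram theorem and elliptic regularity, $\cA:X_c\cap H^{l+2}\to X_c\cap H^l$ is invertible for $l\ge-1$. The identity $(w,\cA^{-1}w')_*=\sigma(w,w')$ shows that $\cA^{-1}$ is bounded and skew-adjoint for the scalar product of Eq.~(\ref{wein}). Hence $\cA$ has a polar decomposition $\cA=\cJ_0|\cA|$ on $X_c$, with commuting factors, $\cJ_0^2=-1$ and $|\cA|\ge c$. The norms $\||\cA|^{(l-1)/2}w\|_*$ and $\|w\|_l$ are equivalent for $l=-1,1,3$, and by interpolation also for $l=0,2$. Therefore $\cJ_0$ is bounded in $H^l$ for $l=0,1,2$, and
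\begin{equation}\label{N0}
\sigma(w,\cJ_0w)=(w,|\cA|^{-1}w)_*\ge c\|w\|_0^2\qquad(w\in X_c).
\end{equation}
We extend $\cJ_0$ by zero on $X_0$.

The slow variables are $s=(q,p,\kappa,t)$, where $\delta\kappa$ is a change of amplitude. Let $\cD_r$ be the complex $r$-neighborhood, in the maximum norm, of the real set $|p|\le P$, $|\kappa|\le1$. We start with $r=r_0/2$ and halve $r$ a fixed number of times. Holomorphy refers to the complexification of the real spaces above, and all functions constructed are real for real $s$. By Cauchy's inequality, bounds on $\cD_r$ carry over to $s$-derivatives on $\cD_{r/2}$.

\begin{lemma}
Let $\sx_0(s)$ be bounded and holomorphic on $\cD_r$, with values in a Banach space. Let $\Phi(s,\sx,\sx')$ take values in the same space and be polynomial in $(\sx,\sx')$, with holomorphic coefficients bounded uniformly in $s$ and $\delta$. Then there is a holomorphic $\sx=\sx_0+O(\delta)$ on $\cD_{r/2}$ with $\|\sx-\sx_0-\delta\Phi(s,\sx,\partial_s\sx)\|\le E$.
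\end{lemma}

\begin{proof}
Iterate $\sx_{l+1}=\sx_0+\delta\Phi(s,\sx_l,\partial_s\sx_l)$. Let $M\ge1$ bound $\Phi$ and its Lipschitz constant for $s\in\cD_{3r/4}$ and arguments within distance $1$ of $(\sx_0,\partial_s\sx_0)$. Put $d=4M\delta$ and $r_l=3r/4-(l-1)d$, and let $\Delta_l$ be the supremum of $\|\sx_l-\sx_{l-1}\|$ on $\cD_{r_l}$.

We claim that $\Delta_l\le2^{1-l}M\delta$. This holds for $l=1$. If it holds up to $l$, then on $\cD_{r_{l+1}}$ all iterates up to $\sx_l$ differ from $\sx_0$ by at most $2M\delta$, and their derivatives by at most $2M\delta/d=1/2$. Thus
\[
\Delta_{l+1}\le\delta M(1+1/d)\Delta_l\le\Delta_l/2 .
\]
Take $\sx=\sx_l$ with $l=\lfloor r/4d\rfloor$. Its defect is at most $\Delta_{l+1}$.
\end{proof}

We look for a dressed soliton $e^{i\theta}U(x-q;s)$ with
\begin{equation}\label{U}
U=Q+\delta\xi+\delta^2h(s),\qquad \xi=\kappa\Lambda+\tfrac i2pyQ,\qquad h\in X_c\cap H^3,
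\end{equation}
whose parameters obey the reduced system
\begin{equation}\label{red}
\theta_z=1+\delta f_0(s),\qquad (\dot q,\dot p,\dot\kappa)=(f_1,f_2,f_3)(s).
\end{equation}
Put $D=f_1\partial_q+f_2\partial_p+f_3\partial_\kappa+\partial_t$ and $n=n(y+q,t)$. The residual of this ansatz in Eq.~(\ref{nls}) and the linearized operator are
\begin{align*}
R&=i(U_{yy}-U+2|U|^2U+\delta^2nU-\delta f_0U)+\delta f_1U_y-\delta DU,\\
\cL W&=i(W_{yy}-W+4|U|^2W+2U^2\bar W+\delta^2nW-\delta f_0W)+\delta f_1W_y .
\end{align*}
Integration by parts gives $\sigma(\cL W,W')=-\sigma(W,\cL W')$. The tangent vectors to the family are
\begin{align}
(T_0,T_1,T_2,T_3)&=(iU,\ \partial_qU-U_y,\ \delta^{-1}\partial_pU,\ \delta^{-1}\partial_\kappa U)\nonumber\\
&=(iQ,\ -Q',\ \tfrac i2yQ,\ \Lambda)+O(\delta)\quad\text{in }H^2,\label{T}
\end{align}
so the matrix $\sigma(T_j,T_l)$ has a bounded inverse.

\begin{lemma}
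There are bounded holomorphic $h,f_0,\dots,f_3$, having the periodicities of $n$, such that
\begin{equation}\label{lead}
f_1=p+O(\delta),\qquad f_2=2\partial_q\bar n+O(\delta),\qquad \|R\|_1\le E,\qquad \sigma(T_j,R)=0 .
\end{equation}
Moreover, each $(\cL-\delta D)T_j$ lies within $L^2$ distance $E$ of the span of $T_0,\dots,T_3$.
\end{lemma}

\begin{proof}
Set $f_0=2\kappa+\delta\tilde f_0$, $f_1=p+\delta\tilde f_1$ and $\sx=(h,\tilde f_0,\tilde f_1,f_2,f_3)$. Since $\cA\xi=2i\kappa Q-pQ'$, the terms of order $\delta$ in $R$ cancel, and
\begin{align*}
\delta^{-2}R&=\mathcal T\sx+G_0(s)+\delta G_1(s,\sx,\partial_s\sx),\\
\mathcal T\sx&=\cA h-i\tilde f_0Q+\tilde f_1Q'-\tfrac i2f_2yQ-f_3\Lambda,\\
G_0&=2iQ(2|\xi|^2+\xi^2)+inQ-2i\kappa\xi+p\xi_y .
\end{align*}
Here $G_1$ is an $H^1$-valued polynomial with bounded holomorphic coefficients. The map $\mathcal T$ is an isomorphism from $(X_c\cap H^3)\times\mathbb R^4$ onto $H^1$. Lemma 1 with $\sx_0=-\mathcal T^{-1}G_0$ and $\Phi=-\mathcal T^{-1}G_1$ gives $\|R\|_1\le E$. The iteration preserves periodicity.

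To find $f_2$, take the scalar product of $\mathcal T\sx+G_0=O(\delta)$ with $iQ'$. The first term gives $f_2/2$. Apart from $nQ$, the imaginary part of $G_0$ is even in $y$, so the second term gives $\int nQQ'dy=-\partial_q\bar n$.

At fixed $U$, the residual is affine in the $f_l$, with $\partial R/\partial f_l=-\delta T_l$ for $l=0,1$ and $-\delta^2T_l$ for $l=2,3$. Since $\sigma(T_j,T_l)$ is invertible, an exponentially small holomorphic change of the $f_l$ achieves $\sigma(T_j,R)=0$.

Finally, the functions $iR$, $(\partial_q-\partial_y)R$, $\delta^{-1}\partial_pR$ and $\delta^{-1}\partial_\kappa R$ are exponentially small in $L^2$. They equal $(\cL-\delta D)T_j$, $j=0,\dots,3$, plus terms in which the derivative falls on some $f_l$. Those terms are multiples of $T_l$.
\end{proof}

The linearized energy does not control a deviation from $U$ for long, because the modulation does work on the radiation. The form (\ref{N0}) counts radiation quanta instead, and a slow drive creates very few of them. The next lemma makes this precise.

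\begin{lemma}
There is a holomorphic operator family $\cJ(s)$, equal to $\cJ_0+O(\delta)$ on $H^l$ for $l=0,1,2$, such that
\begin{equation}\label{J}
\|(\delta D\cJ-[\cL,\cJ])W\|_0\le E\|W\|_1\qquad(W\in H^2).
\end{equation}
\end{lemma}

\begin{proof}
For an operator $V$, let $\langle V\rangle$ be the average of $e^{\varphi\cJ_0}Ve^{-\varphi\cJ_0}$ over $0\le\varphi\le2\pi$. It commutes with $\cJ_0$. In block form on $X_0\oplus X_c$, the condition $\langle V\rangle=0$ means that $V_{00}=0$ and that $V_{cc}$ anticommutes with $\cJ_0$. For such a bounded $V:H^1\to L^2$, define $Y=\mathcal SV$ by $Y_{00}=0$ and
\begin{gather*}
Y_{c0}=\cA^{-1}V_{c0}+\cA^{-2}V_{c0}\cA,\qquad
Y_{0c}=-V_{0c}\cA^{-1}-\cA V_{0c}\cA^{-2},\\
Y_{cc}=-\int_0^\infty e^{-\tau|\cA|}\cJ_0V_{cc}\,e^{-\tau|\cA|}\,d\tau .
\end{gather*}
By the spectral theorem, $e^{-\tau|\cA|}$ has norm at most $Ce^{-c\tau}$ on $L^2$ and on $H^1$, and at most $C\tau^{-1/2}e^{-c\tau}$ from $L^2$ to $H^1$. So $Y$ is bounded by $C\|V\|$ on $L^2$ and on $H^1$, and $\langle Y\rangle=0$.

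We have $[\cA,Y]=V$ on $H^2$. For the mixed blocks this follows from $\cA^2=0$ on $X_0$. For the last block, integrating the $\tau$-derivative of the integrand and using that $|\cA|$ is closed gives $|\cA|Y_{cc}+Y_{cc}|\cA|=-\cJ_0V_{cc}$. Multiplication by $\cJ_0$ gives the claim. The commutator identity also bounds $Y$ by $C\|V\|$ on $H^2$.

Write $\cL=\cA+\delta B(s)$, where $B:H^1\to L^2$ is bounded and holomorphic. With $Y=\mathcal SV$ and $\bar B=\langle B(1+Y)\rangle$, consider
\[
V=\delta\,[\,DY-B(1+Y)+(1+Y)\bar B\,].
\]
The right side has zero average and is polynomial in $(V,\partial_sV)$. Lemma 1 gives an approximate solution $V=O(\delta)$, for which
\[
\delta DY=\cL(1+Y)-(1+Y)(\cA+\delta\bar B)+\mathcal R,\qquad \|\mathcal R\|_{H^1\to L^2}\le E .
\]
Set $\cJ=(1+Y)\cJ_0(1+Y)^{-1}$. Since $\cA+\delta\bar B$ commutes with $\cJ_0$, we get $\delta D\cJ-[\cL,\cJ]=[\mathcal R(1+Y)^{-1},\cJ]$, which implies Eq.~(\ref{J}).
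\end{proof}

From now on $E$ is fixed. We say that an input $u_0\in H^2$ has \emph{accuracy} $\rho$ at $(q_0,p_0)$ if
\[
\|u_0-U(\cdot-q_0;q_0,p_0,0,0)\|_1\le\rho,\qquad E^{1/2}\le\rho\le C_0\epsilon .
\]
By Eq.~(\ref{U}) we can fix $C_0$ so that the plain soliton (\ref{sol}) with $\theta=0$ has accuracy $C_0\epsilon$. All results below hold up to the distance
\begin{equation}\label{Z}
Z_\rho=c\,(\epsilon\rho)^{-1/2}.
\end{equation}
For a dressed input we may take $\rho=E^{1/2}$, and then $Z_\rho\ge\exp(c_0/4\sqrt\epsilon)$. For a plain input $Z_\rho$ is of order $1/\epsilon$.

\begin{proposition}
Let the input have accuracy $\rho$ at $(q_0,p_0)$, with $|p_0|\le P-1$. For $z\le Z_\rho$, and as long as $|p|<P$, the solution of Eq.~(\ref{nls}) has the form $u=e^{i\theta}[U(s)+W](x-q)$, where $\sigma(T_j,W)=0$ and
\begin{gather}
\|W\|_0\le C\rho,\qquad \|W\|_1\le C\delta\rho^{1/2},\qquad |\kappa|\le C\delta,\label{bounds}\\
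\dot q=f_1+O(\rho),\qquad \dot p=f_2+O(\rho).\label{true}
\end{gather}
The parameters depend continuously on the input, and $(q,p)=(q_0,p_0)+O(\delta)$ at $z=0$. In particular, $u$ stays within $C\epsilon$ in $H^1$ of the soliton (\ref{sol}).
\end{proposition}

\begin{proof}
Regard the conditions $\sigma(T_j,W)=0$ as equations for $(\theta,q,\delta p,\delta\kappa)$. By Eq.~(\ref{T}), their Jacobian is a fixed invertible matrix plus $O(\delta+\|W\|_0)$. The implicit function theorem gives a locally unique decomposition. At $z=0$ it changes these four parameters by $O(\rho)$ and gives $\|W\|_1\le C\rho$. It persists, with $C^1$ parameters, while $W$ is small, $|p|<P$ and $|\kappa|<1$.

Write $w_l=\|W\|_l$ and suppose $w_1\le\delta$. The condition $\sigma(T_0,W)=0$ reads $\langle U,W\rangle=0$, so
\begin{equation}\label{mass}
\|u_0\|_0^2=\|U\|_0^2+w_0^2,\qquad \|U\|_0^2=2+2\delta\kappa+O(\delta^2).
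\end{equation}
Since $\|u_0\|_0^2=2+O(\delta^2)$, this gives $|\kappa|\le C\delta$.

Define the errors in Eq.~(\ref{red}) by
\[
(e_0,e_1,e_2,e_3)=(\theta_z-1-\delta f_0,\ q_z-\delta f_1,\ \delta p_z-\delta^2f_2,\ \delta\kappa_z-\delta^2f_3).
\]
Then Eq.~(\ref{nls}) becomes
\begin{gather*}
W_z=\cL W+e_1W_y+g,\\
g=R+2i(2U|W|^2+\bar UW^2+|W|^2W)-ie_0W-\sum_le_lT_l .
\end{gather*}
On functions of $s$ we have $d/dz=\delta D+e_1\partial_q+\delta^{-1}(e_2\partial_p+e_3\partial_\kappa)$. For $T_j$, $\cJ$ and $\cL$, whose $s$-derivatives are $O(\delta)$, this is $\delta D+O(|e|)$.

Differentiate $\sigma(T_j,W)=0$. The linear term $\sigma((\delta D-\cL)T_j,W)$ is $O(Ew_0)$ by Lemma 2. Hence
\[
\sum_l\sigma(T_j,T_l)e_l=O(w_0^2+Ew_0+|e|w_0).
\]
Since $E\le\rho^2$, it follows that
\begin{equation}\label{e}
|e|\le C(w_0^2+\rho^2),\quad \|g\|_0\le C(w_0w_1+\rho^2),\quad \|g\|_1\le C(w_1^2+\rho^2).
\end{equation}

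Now let $N=\sigma(W,\cJ W)$ and $\mathcal E=\sigma(W,\cL W)$. By Eq.~(\ref{T}), the $X_0$ component of $W$ is $O(\delta w_0)$. Equations (\ref{wein}) and (\ref{N0}) therefore show that $N$ is equivalent to $w_0^2$ and $\mathcal E$ to $w_1^2$. In $N_z$, the term $\cL W$ and the derivative of $\cJ$ combine into $\sigma(W,(\delta D\cJ-[\cL,\cJ])W)+O(|e|w_0^2)$. By Eqs.~(\ref{J}) and (\ref{e}),
\begin{equation}\label{Nz}
|N_z|\le Cw_0(w_0w_1+\rho^2).
\end{equation}
For the energy we have
\[
\mathcal E_z=2\sigma(e_1W_y+g,\cL W)+\sigma(W,\cL_zW).
\]
Here $|\sigma(W_y,\cL W)|\le Cw_1^2$, because $\langle W_y,W_{yy}\rangle=0$. Also $|\sigma(g,\cL W)|\le C\|g\|_1w_1$ and $\|\cL_zW\|_0\le C(\delta^2+|e|)w_1$. Thus
\begin{equation}\label{Ez}
|\mathcal E_z|\le Cw_1(\delta^2w_0+w_1^2+\rho^2).
\end{equation}

Suppose that $w_0\le A\rho$ and $w_1\le A\delta\rho^{1/2}$ on $[0,z]$, with $A\ge1$ and $z\le Z_\rho$. Integrating Eqs.~(\ref{Nz}) and (\ref{Ez}) and using $\rho\le C_0\delta^2$ gives
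\[
w_0^2\le C(1+A^3c)\rho^2,\qquad w_1^2\le C(1+A^3c)\delta^2\rho ,
\]
where $c$ is the constant in Eq.~(\ref{Z}) and $C$ does not depend on $A$ or $c$. Choose $A^2>4C$ and then $c=A^{-3}$. The assumed bounds are strictly improved, and they imply $w_1<\delta$ for small $\delta$. By continuity they hold throughout, which proves Eq.~(\ref{bounds}). The errors in Eq.~(\ref{true}) are $e_1/\delta$ and $e_2/\delta^2$, and both are at most $C\rho^2/\delta^2\le C\rho$.
\end{proof}

\section{Results and Discussion}

We consider launch velocities and reference trajectories with $|p|\le P_{\rm in}$. The bound $P$ is fixed sufficiently large in terms of $P_{\rm in}$, $\eta$ and the lattice, and $(q,p)$ are the soliton parameters given by the Proposition.

We begin with the chaotic part of phase space. There an error of order $\delta$ is typically amplified to order one after about $\ln(1/\epsilon)$ periods. A given input therefore cannot be expected to follow its own particle trajectory much further. We ask instead whether a given trajectory is followed by some input.

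Call a solution $(q_*,p_*)(t)$ of Eq.~(\ref{part}) \emph{hyperbolic} if its variational equation has two nonzero solutions $\zeta_\pm(t)\in\mathbb R^2$, whose directions always differ by an angle of at least $1/\Gamma$, such that
\[
|\zeta_+(t)|\ge\Gamma^{-1}e^{\lambda(t-t')}|\zeta_+(t')|,\qquad
|\zeta_-(t)|\le\Gamma e^{-\lambda(t-t')}|\zeta_-(t')|
\]
for $t\ge t'\ge0$, with constants $\lambda,\Gamma>0$.

\begin{theorem}
Let $(q_*,p_*)$ be hyperbolic, and let $\zeta_-(0)$ make an angle of at least $1/\Gamma$ with the $p$ axis. Consider any family of inputs of accuracy $\rho$ at $(q_*(0),p_0)$, continuous in $H^1$ for $|p_0-p_*(0)|\le1$. For small $\epsilon$ there is a value of $p_0$ such that the solution of Eq.~(\ref{nls}) satisfies Eq.~(\ref{bounds}) and
\[
|q-q_*|+|p-p_*|\le C\sqrt\epsilon\qquad\text{for all }0\le z\le Z_\rho .
\]
The constants and the required smallness of $\epsilon$ depend on the trajectory only through $P_{\rm in}$, $\lambda$ and $\Gamma$.
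\end{theorem}

\begin{proof}
Put
\[
\ell_+(t)=|\zeta_+(0)|+\int_0^t|\zeta_+|\,dt',\qquad \ell_-(t)=\int_t^\infty|\zeta_-|\,dt' .
\]
By hyperbolicity, and because the variational equation has bounded coefficients, the ratios $\lambda_\pm(t)=|\zeta_\pm|/\ell_\pm$ lie between two positive constants. Let $\lambda'$ be the lower one. Write
\[
(q-q_*,\,p-p_*)=a_+\zeta_+/\ell_++a_-\zeta_-/\ell_- .
\]
This change of coordinates and its inverse are uniformly bounded. Equations (\ref{lead}) and (\ref{true}) give
\[
|\dot a_\pm\mp\lambda_\pm a_\pm|\le C_1(\delta+a_+^2+a_-^2).
\]

Set $A_+=4C_1/\lambda'$. By the angle condition, $a_+(0)$ equals $p_0-p_*(0)$ times a factor bounded away from zero, plus $O(\delta)$. Hence there is an interval $I$ of values of $p_0$, of length $O(\delta)$, with $a_+(0)>A_+\delta$ at one end and $a_+(0)<-A_+\delta$ at the other. Choose $A_-\ge A_+$ so that $|a_-(0)|<A_-\delta$ on $I$.

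In the box $|a_\pm|\le A_\pm\delta$ we have $a_+^2+a_-^2\le\delta$ and $|p|<P$, for small $\delta$. Thus $|a_-|$ strictly decreases on the sides $|a_-|=A_-\delta$, and $|a_+|$ strictly increases on the sides $|a_+|=A_+\delta$. Let $I_\pm$ be the set of $p_0\in I$ for which $|a_+|\ge A_+\delta$ at some $z<Z_\rho$, with $a_+$ of sign $\pm$ on the first such occasion. These sets are disjoint and nonempty. They are open in $I$, because the crossing is strict and the solution depends continuously on $p_0$. Since $I$ is connected, some $p_0$ belongs to neither. Its solution stays in the box up to $Z_\rho$.
\end{proof}

If $\zeta_-(0)$ is close to the $p$ axis, the same proof applies with the launch position as the parameter. Theorem 1 requires neither periodicity nor a small modulation depth.

We turn to the regular part of phase space, where no tuning of the input is needed.

\begin{theorem}
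Consider any input of accuracy $\rho$ at $(q_0,p_0)$, with $|p_0|\le P_{\rm in}$.

(a) In any periodic lattice, for small $\epsilon$, the velocity satisfies $|p|<P$, and hence Eq.~(\ref{bounds}) holds, for all $z\le Z_\rho$.

(b) In the lattices (\ref{AM}) and (\ref{WM}), given $\beta>0$, for small $|\alpha|$ and $\epsilon$ one has $|H(q,p)-H(q_0,p_0)|\le\beta$ for all $z\le Z_\rho$.

The constant $c$ in Eq.~(\ref{Z}) may depend on the lattice and on $\beta$.
\end{theorem}

\begin{proof}
The NLS equation derives from the Lagrangian
\[
\tfrac12\sigma(u,u_z)-\tfrac12\int(|u_x|^2-|u|^4-\epsilon n|u|^2)\,dx .
\]
The conditions $\sigma(T_j,R)=0$ say that Eq.~(\ref{red}) is exactly the Euler--Lagrange system of its restriction to $\mathcal U=e^{i\theta}U(x-q;s)$. The reduced flow therefore conserves $\|U\|_0^2$, by phase invariance, and the Poincar\'e integral $\oint\frac12\sigma(\mathcal U,d\mathcal U)$.

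Restrict this flow to the level $\|U\|_0^2=m:=\|u_0\|_0^2$. By Eq.~(\ref{mass}) the level is a holomorphic graph $\kappa=\kappa_m(q,p,t)=O(\delta)$. The $\theta$ part of the integrand is $-m\,d\theta/2$, which contributes nothing on loops. By Eq.~(\ref{T}), the remaining part has exterior derivative
\[
-\tfrac\delta2\,[1+O(\delta)]\,dq\wedge dp .
\]
Let $\Pi$ be the map of $(q,p)$ over one modulation period, with $q$ taken modulo the lattice period. It is exact symplectic for an area form $[1+O(\delta)]dq\wedge dp$. By Stokes' theorem, a simple closed curve going around an annulus meets its image, provided the image goes around the same annulus.

We use Moser's theorem in its analytic form \cite{SM}. Suppose a real-analytic map of an annulus has this intersection property and is close enough, on a fixed complex neighborhood, to an integrable map with nonzero twist. Then it has an invariant curve on which it is conjugate to a rotation. The parametrization of the curve is close to that of an unperturbed circle in a fixed complex strip.

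For (a), Eq.~(\ref{part}) gives $\frac{d}{dt}(p^2/2-2\bar n)=-2\bar n_t=O(1)$. Over one period, on the annuli $|p\mp P_1|\le1$ and a fixed complex neighborhood of them, it follows that
\[
p(t)=p(0)+O(1/P_1),\qquad q(t)=q(0)+p(0)t+O(1/P_1).
\]
Choose $P_1>P_{\rm in}+2$ large, then $P>P_1+2$ large, and then $\delta$ small. By Eq.~(\ref{lead}), Moser's theorem gives an invariant curve of $\Pi$ in each annulus. The input lies between the two curves.

For (b), $\Pi$ differs by $O(|\alpha|+\delta)$ from the pendulum map, which has nonzero twist at regular energies. Choose finitely many closed intervals of regular energies, so that every energy interval of length $\beta/4$ in the relevant bounded range contains one of them. For small $|\alpha|$ and $\delta$, each of the corresponding annuli contains an invariant curve. The input is then enclosed by curves whose energies differ from its own by between $\beta/4$ and $\beta/2$. The lower curves are omitted if its energy is within $\beta/2$ of the minimum.

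It remains to show that these curves confine the true soliton. Near a curve take coordinates $(\varphi,I)$, where $\varphi$ is the angle that is rotated and $I=0$ on the curve. Scale $I$ so that the area form equals $\pm d\varphi\wedge dI$ on the curve, with $I>0$ on the side away from the input. Area preservation then gives $I\circ\Pi=I+O(I^2)$, uniformly in $\delta$ and $m$. By injectivity, $\Pi$ maps the enclosed region onto itself.

Let $X_l$ be the true values of $(q,p)$ after $l$ periods. Equation (\ref{mass}) gives $\kappa=\kappa_m+O(\rho^2/\delta)$, so Eq.~(\ref{true}) and Gronwall's inequality over one period give $X_{l+1}=\Pi X_l+O(\rho)$. Put $d_l=0$ if $X_l$ is in the enclosed region, and $d_l=I(X_l)$ otherwise. While $d_l$ is small,
\[
d_{l+1}\le d_l+C(d_l^2+\rho),\qquad d_0=0 .
\]
By induction, $d_l\le2C\rho l\le\rho^{1/2}$ for $l\le\rho^{-1/2}/2C$. This covers $z\le Z_\rho$ after decreasing $c$. Within a period, $p$ changes by a bounded amount, and in case (b) $H$ changes by $O(|\alpha|+\delta)$. Both statements follow.
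\end{proof}

According to part (b), a soliton with $H<2\chi_1-\beta$ stays in its well, and one with $H>2\chi_1+\beta$ never reverses direction. For launch at the bottom of a well the dividing velocity is $\sqrt{8\epsilon\chi_1}=2\omega_0/K_0$, which increases strictly with the power. At a fixed launch velocity $0<|v|<\sqrt{8\epsilon}$, a weakly modulated lattice thus traps the solitons above a threshold power and transmits those below it. This holds for the whole distance $Z_\rho$, apart from a margin around the threshold.

Near the separatrix the behavior is very different. In the well between $b_j$ and $b_{j+1}$, put $\vartheta=K_0q-\pi/2-2\pi j$ and $\tau=\omega_0z$. Equation (\ref{part}) becomes
\[
\vartheta_{\tau\tau}=-\sin\vartheta+\alpha g_j'(\vartheta)\sin\nu\tau+O(\alpha^2).
\]
With $\phi_j=\phi+k\pi(2j+\frac12)$, the functions $g_j$ are
\begin{align*}
g_j^{AM}&=\frac{\chi_{k+1}\sin[(k+1)\vartheta+\phi_j]+\chi_{k-1}\sin[(k-1)\vartheta+\phi_j]}{2\chi_1},\\
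g_j^{WM}&=\frac{\chi_{k+1}\cos[(k+1)\vartheta+\phi_j]-\chi_{k-1}\cos[(k-1)\vartheta+\phi_j]}{2\chi_1}.
\end{align*}
Along the separatrix $\vartheta_0=2\arctan\sinh\tau$, define
\begin{equation}\label{Xi}
\Xi_j=\int_{-\infty}^\infty e^{i\nu\tau}\frac{d}{d\tau}g_j(\vartheta_0(\tau))\,d\tau .
\end{equation}

\begin{theorem}
Consider the lattice (\ref{AM}) or (\ref{WM}), with $\Xi_j\ne0$ for all $j$, and let $\beta>0$. For every sufficiently small $\alpha\ne0$ there are a launch position $q_0$ and a positive integer $L$ such that the following holds for all small $\epsilon$.

Take any continuous family of inputs of accuracy $\rho$ at $(q_0,p_0)$, $|p_0|\le2$, and any integers $j_0=0,j_1,j_2,\dots$ with $|j_{l+1}-j_l|\le1$. Then there is a value of $p_0$ for which the solution of Eq.~(\ref{nls}) satisfies Eq.~(\ref{bounds}) and
\[
|q-b_{j_l}|\le\beta\qquad\text{at every }z_l=2\pi Ll/\Omega\le Z_\rho .
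\]
Between two consecutive such distances, the center stays within $\beta$ of the segment joining $b_{j_l}$ and $b_{j_{l+1}}$.
\end{theorem}

\begin{proof}
For small $\alpha$, the period map of Eq.~(\ref{part}) has saddle points $O_j=(b_j,0)+O(\alpha)$. The Melnikov functions of the two separatrix branches of well $j$ are $\mathrm{Im}(\Xi_je^{i\nu\tau_0})$ and $-\mathrm{Im}(\bar\Xi_je^{i\nu\tau_0})$. Both have simple zeros in $\tau_0$. By Melnikov's theorem \cite{GH}, for small $\alpha\neq0$ the unstable manifold of $O_j$ then meets the stable manifolds of $O_{j\pm1}$ transversally, along orbits within $O(\alpha)$ of the separatrix. Choose one such orbit for each pair. Modulo the lattice period there are finitely many, and with the saddles they form a compact hyperbolic set.

We use the following standard properties of such a set \cite{KH}. A small neighborhood of it carries invariant stable and unstable cones with uniform rates. The orbits that stay in this neighborhood have local stable manifolds of uniform size, which vary continuously in $C^1$. Every pseudo-orbit in the set with sufficiently small jumps is shadowed, to any prescribed accuracy, by a true orbit.

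Build a pseudo-orbit from blocks of $L$ iterates. If $j_{l+1}=j_l$, the block repeats $O_{j_l}$. Otherwise it is the central segment of the orbit connecting $O_{j_l}$ to $O_{j_{l+1}}$. For negative times use $O_0$. The jumps tend to zero as $L\to\infty$, uniformly in the sequence. For large $L$ there is thus a shadowing orbit, which starts as close to $O_0$ as we wish.

Let $q_0$ be the position of $O_0$. The stable direction of $O_0$ is not parallel to the $p$ axis. Hence the local stable manifold of the shadowing orbit crosses the line $q=q_0$ transversally near $O_0$. The trajectory that starts at the crossing point follows the prescribed route within $\beta/2$ and remains in the neighborhood above. By the cone property it satisfies the hypotheses of Theorem 1, with constants independent of the sequence. Theorem 1 completes the proof.
\end{proof}

The hypothesis on $\Xi_j$ is mild. Unless the modulation vanishes identically, $g_j$ is nonconstant. Then $\Xi_j$ is the Fourier transform of a nonzero, exponentially decaying function, so it is analytic in $\nu$ and has isolated zeros. For each power, Theorem 3 therefore applies at all frequencies outside a discrete set.

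For the patterns in Fig.~1 of Ref.~\cite{PKH}, the integral is elementary. On the separatrix, $\cos(\vartheta_0/2)=\sech\tau$ and $\sin(\vartheta_0/2)=\tanh\tau$. The Fourier transforms $S_l$ of $\sech^l\tau$ satisfy
\[
S_1=\frac{\pi}{\cosh(\pi\nu/2)},\qquad S_2=\frac{\pi\nu}{\sinh(\pi\nu/2)},\qquad S_{l+2}=\frac{l^2+\nu^2}{l(l+1)}S_l .
\]
Expanding $g_j$ in the half-angle functions and integrating by parts gives the following values of $|\Xi_j|$, which are independent of $j$:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
(k,\phi)&\text{AM}&\text{WM}\\ \hline
(0,\pi/2)&2\nu S_2&2\nu^2S_1\\
(1,0)&\dfrac{2\chi_2}{3\chi_1}\,|\nu^2-2|\,\nu S_2&\dfrac{2\chi_2}{3\chi_1}\,|\nu^2-2|\,\nu^2S_1\\
(1/2,0)&\dfrac{\sqrt{F_-^2S_2^2+F_+^2\nu^2S_1^2}}{2\sqrt2\,\chi_1}&\dfrac{\sqrt{F_+^2S_2^2+F_-^2\nu^2S_1^2}}{2\sqrt2\,\chi_1}
\end{array}
\]
Here $F_\pm=(2\nu^2-1)\chi_{3/2}\pm\chi_{1/2}$. Since $F_+$ and $F_-$ cannot vanish together, the first and third rows are positive at all powers and frequencies. The second row vanishes only when $\Omega=\sqrt2\,\omega_0(\eta)$. Because $\omega_0$ increases strictly with $\eta$, this happens for at most one power, at which Theorem 3 makes no statement.

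The types of transport reported in Ref.~\cite{PKH} correspond to particular sequences. The choices $j_l=\pm l$ carry the soliton across the lattice in either direction. The sequence $0,1,0,1,\dots$ keeps it oscillating across one well. Changing to $1,2,1,2,\dots$ at any chosen step switches it to the neighboring well for the rest of the distance. A zigzag between $0$ and $J$ confines it periodically to $J$ wells, for any $J$. All of these, and all aperiodic routes, occur in the same lattice with the same input position and soliton amplitude.

These results are asymptotic. We have not evaluated the constants, so we make no quantitative claim at the value $\epsilon=10^{-2}$ simulated in Ref.~\cite{PKH}. Theorems 2(b) and 3 also need a small modulation depth, although Theorems 1 and 2(a) do not. For small $\beta$, the $3^l$ routes of $l$ steps correspond to disjoint sets of launch angles, so a typical long route needs an exponentially precise angle. For plain inputs we have not gone beyond distances of order $1/\epsilon$.

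\section{Conclusions}

We have proved that the effective particle describes solitons in weak, resonantly modulated lattices up to distances $\exp(c/\sqrt\epsilon)$ for dressed inputs, with exponentially small radiated power, and up to $c/\epsilon$ for plain ones. Over these distances its hyperbolic trajectories are followed by solutions of the full NLS equation, and invariant curves separate trapped from traveling solitons at a power dependent threshold. In weakly modulated AM and WM lattices, every nearest-neighbor route can be selected by the initial momentum, under a condition that is explicit and generically satisfied. The proof rests on an almost conserved number of radiation quanta, which takes the place of the energy conservation used for static potentials.

\end{document}
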